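# On regular elements and prime avoidance in Noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove constructively that every faithful finitely generated ideal of a coherent Noetherian ring contains a regular element. Noetherianity is the chain condition of Richman and Seidenberg, and the proof uses neither decidability nor choice. This settles the case left open by Richman in 1998 and weakens both the finiteness and the decidability hypotheses of a theorem of Coquand. For discrete modules we prove a general prime avoidance principle, and deduce that total rings of fractions are local-global. Dropping coherence, or bounding the number of primes to be avoided, amounts to the Limited Principle of Omniscience.

## 1. Introduction

The zero-divisors of a Noetherian commutative ring form a finite union of prime ideals, each annihilating a nonzero element. Whenever an element has to be put in general position, one lists these primes and avoids them. The best-known consequence is the *regular element property*: a finitely generated ideal with zero annihilator contains an element with zero annihilator [6, Theorems 80 and 82].

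In constructive algebra the list is not available. A ring is called Noetherian if every ascending sequence of finitely generated ideals has two equal consecutive terms [8, 10, 12]. Coherence, which is automatic classically, is assumed separately. For such rings there are at least four things that one might want to retain from the classical theory.

1. *The primes can be listed.* This allows the classical proofs to be used unchanged.

2. *The number of primes can be bounded.* This is enough for counting arguments.

3. *The primes can be avoided.* If a set of candidates avoids every finite list of primes with nonzero annihilator, then some candidate is regular.

4. *The regular element property holds.* This is the instance of (3) in which the candidates form a faithful finitely generated ideal.

Even (4) has been known only under additional assumptions. Richman [11] proved it for finitely presented algebras over discrete fields, and for coherent, strongly discrete Noetherian rings that contain an infinite field. Coquand [2] proved it for coherent, strongly discrete rings that satisfy a stronger, inductive definition of Noetherianity.

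We prove (4) for all coherent Noetherian rings and modules (Theorem 3.2). For discrete modules we prove (3), with primes taken in any ring $\mathbb Z[X_1,\dots,X_n]$ acting by scalars (Theorem 4.5). On the other hand, (1) and (2) are equivalent to the Limited Principle of Omniscience, already for the primes of $\mathbb Z$ (Theorem 5.2). So is (4) for countable, strongly discrete Noetherian rings that are not assumed coherent (Theorem 5.3).

The idea behind the positive results can be seen in a small case. Suppose that distinct prime numbers $p_0,p_1,\dots$ are given. The annihilators of $1,\ p_0,\ p_0p_1,\dots$ ascend, and if multiplying by $p_k$ leaves the annihilator unchanged, then $p_k$ is regular. So we find a regular element without learning how many prime numbers are zero-divisors. In general, the work lies in arranging that the failed candidates are independent enough for this argument to apply.

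Section 2 fixes the terminology. Sections 3 and 4 prove the regular element property and prime avoidance. Section 5 examines how far they can be strengthened. We compare with earlier work in Section 6 and summarize in Section 7.

## 2. Chains and colists

We work in constructive mathematics as in [8]. Section 3 uses no choice principle. Elsewhere we allow dependent choice. Rings are commutative and have a unit.

A chain $N_0\subseteq N_1\subseteq\cdots$ *pauses* at $k$ if $N_k=N_{k+1}$. An $R$-module $M$ is

- *Noetherian* if every ascending chain of finitely generated submodules pauses;
- *coherent* if it is finitely generated and every linear map $R^m\to M$ has a finitely generated kernel;
- *discrete* if its equality is decidable;
- *strongly discrete* if membership in finitely generated submodules is decidable.

These terms apply to a ring viewed as a module over itself.

For a finitely generated ideal $J$ we write
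$$M[J]=\{x\in M \mid Jx=0\},\qquad \Gamma_JM=\bigcup_m M[J^m],$$
and similarly for a single element. The ideal or element is *regular* on $M$ if $M[J]=0$, or equivalently $\Gamma_JM=0$. For $M=R$ this says that $J$ is faithful.

A product of regular ideals is regular, and so is any ideal that contains a regular one. We also have
$$\Gamma_{J+K}M=\Gamma_JM\cap\Gamma_KM .$$

We use two standard facts [8, Section III.2]. If $M$ is coherent, then $M[J]$ is finitely generated. Coherence and Noetherianity both pass to quotients by finitely generated submodules.

A *colist* is a family $(x_k)_{k\in D}$ indexed by a decidable initial segment $D$ of $\mathbb N$. It is *finite* if there is some $k\notin D$. A discrete set is *streamless* if every colist of distinct elements of it is finite [5, 1].

The *Limited Principle of Omniscience* (LPO) states that every binary sequence either contains a $1$ or is identically $0$. It is not constructively valid.

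## 3. Regular elements

### 3.1 Two generators

For $a,b\in R$, define
$$c_0=a,\qquad f_k=c_k+b,\qquad c_{k+1}=c_kf_k .$$
For $a=b=1$ the $f_k$ are Sylvester's numbers $2,3,7,43,\dots$. By induction on $k$,
$$c_k\in aR,\qquad c_k\equiv a^{2^k}\pmod{bR}. \tag{$*$}$$

A single pause of the annihilators of the $c_k$ lets one element replace the pair $a,b$.

**Lemma 3.1.** *Let $M$ be any $R$-module. If $M[c_k]=M[c_{k+1}]$, then $\Gamma_{f_k}M=\Gamma_aM\cap\Gamma_bM$.*

*Proof.* Write $c=c_k$ and $f=f_k$.

($\supseteq$): By $(*)$ we have $f\in(a,b)$.

($\subseteq$): The hypothesis says that $cfy=0$ implies $cy=0$ for every $y\in M$. Suppose $f^mx=0$. Then $cf^mx=0$, and $m$ applications of the hypothesis give $cx=0$. Since $b=f-c$, it follows that $b^mx=f^mx=0$.

Thus $x\in\Gamma_cM\cap\Gamma_bM=\Gamma_{(c,b)}M$. By $(*)$ we have $a^{2^k}\in(c,b)$, so $x\in\Gamma_aM$ as well. ∎

### 3.2 Finitely many generators

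Adding the generators one at a time gives the regular element property, in a form that also covers ideals that are not regular.

**Theorem 3.2.** *Let $M$ be a Noetherian $R$-module such that $M[c]$ is finitely generated for every $c\in R$. Let $I=(b,a_1,\dots,a_n)$. Then there is $f\in b+(a_1,\dots,a_n)$ with*
$$\Gamma_fM=\Gamma_IM .$$
*In particular, if $I$ is regular on $M$, then so is $f$. Every coherent Noetherian ring therefore has the regular element property.*

*Proof.* By induction on $n$. For $n=0$ take $f=b$.

For $n>0$, let $f'$ be the element obtained for $I'=(b,a_1,\dots,a_{n-1})$. Form the sequences of Section 3.1 with $a_n$ in place of $a$ and $f'$ in place of $b$. Since $c_k$ divides $c_{k+1}$, the finitely generated submodules $M[c_k]$ ascend. Let them pause at $k$, and put $f=f_k$.

Then $f\in f'+a_nR$ by $(*)$, and Lemma 3.1 gives
$$\Gamma_fM=\Gamma_{a_n}M\cap\Gamma_{I'}M=\Gamma_IM. \qquad ∎$$

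The element $f$ is an integer polynomial in $b,a_1,\dots,a_n$, and the polynomial depends only on the positions of the $n$ pauses. The proof needs only that ascending chains of submodules of the form $M[c]$ pause.

### 3.3 Two consequences

Depth defined by Koszul cohomology is witnessed by regular sequences in the ring itself.

**Corollary 3.3.** *Let $M$ be a coherent Noetherian module, and let $I$ be generated by $\mathbf a=(a_1,\dots,a_n)$. Suppose that the Koszul cohomology $H^i(\mathbf a;M)$ vanishes for $i<r$. Then there are $f_1,\dots,f_r\in I$ such that each $f_j$ is regular on $M/(f_1,\dots,f_{j-1})M$.*

*Proof.* By induction on $r$, the case $r=0$ being empty. For $r>0$ we have $M[I]=H^0(\mathbf a;M)=0$. Theorem 3.2 gives a regular $f_1\in I$. The exact sequence
$$0\to M\xrightarrow{f_1}M\to M/f_1M\to0$$
yields exact sequences
$$H^i(\mathbf a;M)\to H^i(\mathbf a;M/f_1M)\to H^{i+1}(\mathbf a;M).$$
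The middle term vanishes for $i<r-1$. The induction hypothesis now applies to the coherent Noetherian module $M/f_1M$. ∎

An ideal or element is *nilregular* if it is regular on $R/\sqrt0$. The next statement was proved in [3] under discreteness and inductive Noetherianity assumptions.

**Corollary 3.4.** *In a coherent Noetherian ring, every finitely generated nilregular ideal $I$ contains a nilregular element.*

*Proof.* Take $f\in I$ with $\Gamma_fR=\Gamma_IR$. If $(xf)^m=0$, then $x^m\in\Gamma_IR$, so $x^mI^r=0$ for some $r$. Hence $xI\subseteq\sqrt0$, and $x$ is nilpotent. ∎

## 4. Prime avoidance

### 4.1 Singular primes

A construction that starts from finitely many elements of $R$ can be carried out over $B=\mathbb Z[X_1,\dots,X_n]$, along a homomorphism $B\to R$. We need no information about the kernel of this homomorphism.

By a *prime* of $B$ we mean a finitely generated proper prime ideal. We use the following constructive results.

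- **(B1)** Membership in finitely generated ideals of $B$ is decidable [8, Theorem VIII.1.5].
- **(B2)** The radical of a finitely generated ideal $J$ of $B$ is the intersection of a finite, possibly empty, list of primes [13; 8, Sections VIII.8–9]. These primes contain $J$, and a power of their product is contained in $J$.
- **(B3)** The Krull dimension of $B$ is $n+1$, so a strictly increasing chain of primes has at most $n+2$ members [7, Chapter XIII].

Call a $B$-module $M$ *admissible* if it satisfies two conditions.

- **(A1)** For every finitely generated ideal $J$, it is decidable whether $M[J]=0$.
- **(A2)** For every sequence $J_0,J_1,\dots$ of finitely generated ideals, the chain $k\mapsto M[J_0\cdots J_{k-1}]$ pauses.

A discrete coherent Noetherian $R$-module is admissible along every homomorphism $B\to R$, because each $M[J]$ is a finitely generated $R$-submodule.

Fix an admissible module $M$. In this section all ideals of $B$ are finitely generated. An ideal is *singular* if it is not regular on $M$. Two ideals $J,K$ are *apart* if $J+K$ is regular.

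Singularity is always witnessed by a prime.

**Lemma 4.1.** *Every singular ideal is contained in a singular prime.*

*Proof.* Test the primes given by (B2), using (A1). If all were regular, then every power of their product would be regular. So would the given ideal, since it contains such a power. ∎

### 4.2 Progressive colists

Singular ideals cannot go on being pairwise apart.

**Lemma 4.2.** *Every colist of pairwise apart singular ideals is finite.*

*Proof.* Let $(J_k)_{k\in D}$ be the colist, and put $J_k=B$ for $k\notin D$. The extended sequence is still pairwise apart.

By (A2) there is $k$ such that $M[K]=M[KJ_k]$, where $K=J_0\cdots J_{k-1}$. Then $M[J_k]\subseteq M[K]$, so $M[J_k]=M[K+J_k]$. The ideal $K+J_k$ contains the regular ideal $\prod_{j<k}(J_j+J_k)$. Hence $J_k$ is regular, and $k\notin D$. ∎

The same holds for finitely many interleaved families. The argument is the one by which streamless sets are closed under sums [5].

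**Lemma 4.3.** *Let the entries of a colist of singular ideals be coloured with $d$ colours, so that any two entries of the same colour are apart. Then the colist is finite.*

*Proof.* By induction on $d$. For $d=0$ the colist is empty.

Let $(J_k)_{k\in D}$ have $d+1$ colours. Call an index *marked* if it lies outside $D$ or has the last colour. For each $m$, consider the entries from position $m$ onward, taken for as long as no marked index occurs. They form a colist with $d$ colours, which is finite by the induction hypothesis. So there is a marked index $\ge m$.

We can therefore enumerate the marked indices as $m_0<m_1<\cdots$. The ideals $J_{m_i}$ with $m_i\in D$ form a colist of a single colour. By Lemma 4.2, some $m_i$ lies outside $D$. ∎

A list or colist $(Q_k)$ of singular primes is *progressive* if, whenever $j<k$,
$$Q_j\subsetneq Q_k\qquad\text{or}\qquad Q_j\text{ and }Q_k\text{ are apart}.$$
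A new zero-divisor always extends a progressive list, but the extensions must come to an end.

**Lemma 4.4.**

*(i) Let $Q_0,\dots,Q_{k-1}$ be progressive, and let $g\in B$ be a singular element that lies in none of them. Then there is a singular prime $Q_k$ such that $Q_0,\dots,Q_k$ is progressive.*

*(ii) Every progressive colist is finite.*

*Proof.* (i): By Lemma 4.1, take a singular prime $P$ containing $g$. For $j=0,\dots,k-1$ in turn, test $P+Q_j$. If it is singular, replace $P$ by a singular prime containing $P+Q_j$. Otherwise leave $P$ unchanged. Let $Q_k$ be the final value of $P$.

If the test at $j$ found a singular ideal, then $Q_j\subseteq Q_k$. The inclusion is strict because $g\in Q_k\setminus Q_j$. If the test found a regular ideal, then the larger ideal $Q_k+Q_j$ is regular too.

(ii): Colour the index $k$ by the largest $r$ for which there are $j_1<\dots<j_r=k$ with
$$Q_{j_1}\subsetneq\dots\subsetneq Q_{j_r}.$$
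The colour can be computed by (B1), and it lies between $1$ and $n+2$ by (B3).

If $j<k$ and $Q_j\subsetneq Q_k$, then $k$ has a larger colour than $j$. So entries of the same colour are apart, and Lemma 4.3 applies. ∎

### 4.3 The avoidance principle

We can now avoid all the singular primes without listing them.

**Theorem 4.5.** *Let $M$ be an admissible $B$-module and let $G\subseteq B$. Suppose that for every finite list of singular primes there is an element of $G$ that lies in none of them. Then $G$ contains an element that is regular on $M$.*

*Proof.* We build a progressive colist, starting from the empty list. Given $Q_0,\dots,Q_{k-1}$, choose $g\in G$ outside these primes. If $g$ is regular, stop. Otherwise append the prime given by Lemma 4.4(i).

The colist is finite by Lemma 4.4(ii), so the construction stops at a regular element of $G$. ∎

Classically, the theorem is equivalent to the statement that the zero-divisors of $B$ on $M$ form a finite union of singular primes. To obtain that statement, take $G$ to be the set of all zero-divisors. The converse is immediate.

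### 4.4 A universal stream

A first application is a single sequence of integer polynomials that finds regular elements in all discrete coherent Noetherian modules. Given $a_1,\dots,a_n$ with $n\ge1$, put
$$a_{k+1}=e_{k-n+1}(a_1,\dots,a_k)\qquad(k\ge n),$$
where $e_i$ is the $i$-th elementary symmetric polynomial. Every term lies in $(a_1,\dots,a_n)$.

**Corollary 4.6.** *Let $(a_1,\dots,a_n)$ be regular on a discrete coherent Noetherian module. Then every infinite subsequence of $(a_k)$ has a regular term.*

*Proof.* Form the same sequence $(X_k)$ in $B$, starting from the variables, and map $X_i$ to $a_i$. We show by induction on $k\ge n$ that a singular prime $P$ contains at most $n-1$ of the terms $X_1,\dots,X_k$.

For $k=n$ this holds because $(X_1,\dots,X_n)$ is regular. For the step, only the case where exactly $n-1$ of these terms lie in $P$ needs attention. Modulo $P$, the element $X_{k+1}$ is then the product of the other $k-n+1$ terms. Hence $X_{k+1}\notin P$.

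So among any $\ell(n-1)+1$ terms there is one that avoids a given list of $\ell$ singular primes. Apply Theorem 4.5 to the terms of the subsequence. ∎

### 4.5 The total ring of fractions

Let $\operatorname{Frac}R$ be the ring obtained by inverting the regular elements of $R$. Its regular elements are units. For Noetherian $R$ it is classically semilocal, and we now recover the main consequence of this fact.

A ring $A$ is *local-global* if every polynomial in $A[T_1,\dots,T_m]$ whose values generate the unit ideal takes a unit value [7, Section IX.6].

**Theorem 4.7.** *If $R$ is discrete, coherent and Noetherian, then $A=\operatorname{Frac}R$ is local-global.*

*Proof.* We first check that $A$ is admissible along any homomorphism $B\to A$. Given an ideal $J$ of $B$, clear denominators to write $JA=J'A$ with $J'$ a finitely generated ideal of $R$. Then $A[J]\cap R=R[J']$ is a finitely generated ideal of $R$, and it generates $A[J]$ over $A$. So (A1) and (A2) follow from the hypotheses on $R$.

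Let $f\in A[T_1,\dots,T_m]$ have degree at most $d$, and let $f(u_1),\dots,f(u_r)$ generate $A$. Take one variable of $B$ for each coefficient of $f$ and each coordinate of the $u_j$. This gives a homomorphism $B\to A$, with lifts $F$ of $f$ and $U_j\in B^m$ of $u_j$. Let $F^h(T_0,T)=T_0^dF(T/T_0)$ be the homogenization of $F$, and put
$$G=\{\,eF^h(e,W)\mid e\in B,\ W\in B^m\,\}.$$

We verify the hypothesis of Theorem 4.5. Given a finite list of singular primes, use (B1) to remove repetitions and non-maximal members. Let $P_1,\dots,P_\ell$ remain. They are pairwise incomparable. For each $i$ make two choices.

- Choose $\varepsilon_i\notin P_i$ that lies in every other $P_h$. To do so, multiply together one element of $P_h\setminus P_i$ for each $h\ne i$.
- Choose $j(i)$ with $F(U_{j(i)})\notin P_i$. This is possible because $(F(U_1),\dots,F(U_r))$ is regular on $A$.

Put $e=\sum_i\varepsilon_i$ and $W=\sum_i\varepsilon_iU_{j(i)}$. Then
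$$eF^h(e,W)\equiv\varepsilon_i^{\,d+1}F(U_{j(i)})\not\equiv0\pmod{P_i}$$
for every $i$, as required.

By Theorem 4.5, some $eF^h(e,W)$ is regular on $A$, and so maps to a unit. Write $\bar e,\bar W$ for the images in $A$. Then $\bar e$ is a unit, and so is $\bar e^{\,d+1}f(\bar W/\bar e)$. Hence $f(\bar W/\bar e)$ is a unit. ∎

For example, the Picard group of such a ring is represented by invertible ideals.

**Corollary 4.8.** *Over a discrete coherent Noetherian ring, every finitely generated projective module $E$ of constant rank one is isomorphic to an ideal that contains a regular element.*

*Proof.* Over a local-global ring, finitely generated projective modules of constant rank are free [7, Section IX.6]. So $E\otimes A\cong A$ for $A=\operatorname{Frac}R$. Since $E$ is flat, it embeds in $A$ as a finitely generated $R$-submodule with $EA=A$.

Multiplying by a common denominator gives an ideal $I\cong E$ with $IA=A$. Such an ideal contains a regular element. ∎

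## 5. Analysis of the hypotheses

We now determine the strength of two natural improvements. For a module $T$ over a ring $C$, write $C\ltimes T$ for the ring $C\oplus T$ with multiplication
$$(z,t)(z',t')=(zz',\,zt'+z't).$$

### 5.1 Counting the primes

Let $R$ be discrete, coherent and Noetherian, and let $S(R)$ be the set of prime numbers that are not regular on $R$. This set is decidable, and it is streamless by Lemma 4.2 with $B=\mathbb Z$. Every decidable streamless set of prime numbers arises in this way.

**Lemma 5.1.** *Let $S$ be a decidable set of prime numbers. Put $T=\bigoplus_{p\in S}\mathbb Z/p$ and $R_S=\mathbb Z\ltimes T$. Then $R_S$ is coherent and strongly discrete, and a prime number fails to be regular on $R_S$ exactly when it lies in $S$. Moreover, $R_S$ is Noetherian if and only if $S$ is streamless.*

*Proof.* The claim about prime numbers is immediate.

Let $R_N$ be the subring that uses only the summands with $p\le N$. It is a retract of $R_S$. Its additive group is finitely presented, so it is coherent and strongly discrete by linear algebra over $\mathbb Z$. Any finitely many elements lie in some $R_N$, and an ideal membership question about them has the same answer in $R_N$ as in $R_S$. Thus $R_S$ is strongly discrete.

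For coherence, let $r_i=(z_i,t_i)$ for $1\le i\le m$. Choose $N$ with $r_i\in R_N$ and $|z_i|\le N$ for all $i$. The relations among the $r_i$ form the direct sum of the relation module $K$ over $R_N$ and the groups
$$K_p=\{v\in(\mathbb Z/p)^m\mid z\cdot v=0\}\qquad(p\in S,\ p>N).$$
It suffices to show that $K_p\subseteq R_SK$.

Each $v\in K_p$ lifts to some $w\in\mathbb Z^m$ with $z\cdot w=0$. For $z=0$ any lift will do. Otherwise $\delta=\gcd(z_1,\dots,z_m)$ is prime to $p$. Put $z'=z/\delta$, choose $u$ with $z'\cdot u=1$, and take any lift $w_0$ of $v$. Then $w=w_0-(z'\cdot w_0)u$ has the required properties.

Now $N!\,w\in K$. Multiplying it by the inverse of $N!$ in the summand $\mathbb Z/p\subseteq T$ gives $v$. This proves coherence.

It remains to prove the equivalence.

($\Rightarrow$): This follows from Lemma 4.2.

($\Leftarrow$): Let $(I_k)$ be an ascending chain of finitely generated ideals. We can decide whether $I_k\subseteq T$. If so, then $I_k=\bigoplus_{p\in D_k}\mathbb Z/p$ for a finite set $D_k\subseteq S$.

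Define a colist as follows. At step $k$, if $I_k\subsetneq I_{k+1}\subseteq T$, output the least element of $D_{k+1}\setminus D_k$. Otherwise stop. The entries are distinct, so the colist stops at some $k$.

Then either the chain pauses at $k$, or $I_{k+1}$ contains some $(z,t)$ with $z\ne0$. In the second case it contains $(z,t)(z,-t)=z^2$. The ring $R_S/z^2R_S$ is finite, so the chain pauses in this case too. ∎

To turn a bound into a decision, we use a construction from [1], in which the position of the first $1$ of a sequence becomes the size of a set.

**Theorem 5.2.** *The following are equivalent.*

*(a) LPO.*

*(b) For every coherent, strongly discrete Noetherian ring $R$, the set $S(R)$ can be listed.*

*(c) For every such $R$, there is a bound on the number of elements of $S(R)$.*

*Proof.* (a) $\Rightarrow$ (b): By LPO we can decide whether $S(R)$ has an element beyond any given number. So we can form the increasing colist of all its elements. This colist is finite because $S(R)$ is streamless.

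(b) $\Rightarrow$ (c): This is immediate.

(c) $\Rightarrow$ (a): Let $\alpha$ be a binary sequence, and let $p_0<p_1<\cdots$ be the prime numbers. Put $p_k\in S$ if $\alpha$ has its first $1$ at a position $n$ with $n\le k\le2n$.

The set $S$ is decidable. It is also streamless. Indeed, a colist in $S$ is either empty or has a first entry, and that entry reveals $n$ and hence all of $S$.

By Lemma 5.1 and (c), the set $S$ has at most $m$ elements for some $m$. A first $1$ at position $n$ gives $n+1$ elements, so it can occur only at a position $n<m$. Inspecting $\alpha_0,\dots,\alpha_{m-1}$ decides whether $\alpha$ contains a $1$. ∎

### 5.2 Dropping coherence

Strong discreteness cannot take the place of coherence in Theorem 3.2.

**Theorem 5.3.** *LPO holds if and only if every countable, strongly discrete Noetherian ring has the regular element property.*

*Proof.* ($\Rightarrow$): Enumerate the ring $R$ and fix $c\in R$. Put $J_0=0$. Given $J_k$, use LPO to decide whether $R[c]$ has an element outside $J_k$. If it does, adjoin the first one to obtain $J_{k+1}$. Otherwise put $J_{k+1}=J_k$.

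At a pause we have $J_k=R[c]$. So annihilators of elements are finitely generated, and Theorem 3.2 applies.

($\Leftarrow$): Let $\alpha$ be a binary sequence. We may assume that it has at most one $1$. Let $C=\mathbb F_2[X,Y]$, and let $g_n$ be the product of all nonzero polynomials of degree at most $n$. Put
$$T=\bigoplus_{n:\ \alpha_n=1}C/(g_n),\qquad R=C\ltimes T .$$
The ring $R$ is countable and discrete.

Given finitely many elements of $R$, either they all lie in $C$, or one of them reveals an $n$ with $\alpha_n=1$. In the second case
$$R\cong C[Z]/(Z^2,g_nZ).$$
This ring and $C$ are strongly discrete and Noetherian by the Hilbert basis theorem [8, Theorem VIII.1.5]. Since $C$ is a retract of $R$, ideal membership is decidable in both cases. So $R$ is strongly discrete.

Let $(I_k)$ be an ascending chain of finitely generated ideals of $R$. Its image in $C$ pauses at some $k$. Inspect generators of $I_k$ and $I_{k+1}$. If they all lie in $C$, then both ideals are extended from their common image, and $I_k=I_{k+1}$. Otherwise we are in the second case above, and the chain pauses for that reason. So $R$ is Noetherian.

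The ideal $(X,Y)$ is regular on $C$. It is also regular on each $C/(g_n)$, because if $g_n$ divides $Xh$ and $Yh$, then it divides their greatest common divisor $h$. By assumption, therefore, $(X,Y)R$ contains a regular element $(f,t)$.

The polynomial $f$ has constant term zero. It is nonzero because $(0,t)^2=0$. Suppose that $\alpha_n=1$ for some $n\ge\deg f$. Then $g_n/f$ is a nonzero element of $C/(g_n)$ that is killed by $(f,t)$, which is impossible. So it suffices to inspect $\alpha_n$ for $n<\deg f$. ∎

## 6. Related work: other routes to regular elements

**Infinite fields.** Richman [11] uses the same chain condition as we do. His theorem for abstract rings assumes strong discreteness and an infinite subfield. An infinite field supplies candidates $a+\lambda b$, any two of which generate $(a,b)$. The sequence of Section 3.1 takes over this role in an arbitrary ring, by Euclid's device of adding to the product of the earlier terms.

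Candidates of unbounded degree cannot be avoided. In the ring $C\ltimes C/(g_n)$ of Theorem 5.3, no polynomial in $(X,Y)$ of degree at most $n$ is regular.

**Inductive Noetherianity.** Coquand [2] assumes that the ring is coherent and strongly discrete, and that strict ascent of finitely generated ideals is well founded in the inductive sense. He computes a candidate from a finite approximation to the maximal annihilator ideals, and improves the approximation when the candidate fails. Termination is proved by open induction.

The proof of Theorem 4.5 follows this scheme of trial and correction. The difference is that our approximations are primes of $\mathbb Z[X_1,\dots,X_n]$. Their chains have bounded length, which makes the chain condition on sequences sufficient.

To deduce our results from the inductive case, one would have to pass from the sequential definition to the inductive one. By Lemma 5.1, this would show that for every decidable streamless set of numbers, strict ascent of finite subsets is well founded. In [1] that implication is obtained from bar induction or from LPO. Neither principle is used in Sections 3 and 4.

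**Adjoining variables.** Northcott's theory of grade [9], made constructive by Coquand and Quitté [4], obtains regular elements after passing to a polynomial ring. It needs no chain condition. Corollary 3.3 shows constructively that, for coherent Noetherian modules, the extra variables are unnecessary.

**Finiteness.** Streamless sets are studied by Coquand and Spiwack [5], and the formulation with colists is that of Bezem, Nakata and Uustalu [1]. Lemma 4.2 is a positive form of the classical fact that a Noetherian module contains no infinite direct sum of nonzero submodules. The choice of the $\varepsilon_i$ in Theorem 4.7 is the usual Chinese remainder argument.

## 7. Conclusion

The table collects the results. Throughout, Noetherian refers to the chain condition on sequences.

| Statement | Hypotheses besides Noetherianity | Status |
|---|---|---|
| Regular element property | coherent | provable without choice |
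| Koszul depth is witnessed by regular sequences | coherent | provable without choice |
| Prime avoidance over $\mathbb Z[X_1,\dots,X_n]$ | coherent, discrete | provable |
| $\operatorname{Frac}R$ is local-global | coherent, discrete | provable |
| $S(R)$ can be listed, or has bounded size | coherent, strongly discrete | equivalent to LPO |
| Regular element property | countable, strongly discrete | equivalent to LPO |

Discreteness is used in Section 4 to test whether a candidate is regular, while Theorem 3.2 makes no such test. We do not know whether Theorem 4.7 also holds without discreteness.
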